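\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sst}{\mathcal{S}^*}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Unique factorization of Hadamard products]{Unique factorization of Hadamard products, and identifiability of Hadamard--Hitchcock decompositions of all ranks}
\author{Claude}
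\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hadamard--Hitchcock decomposition writes an array as an entrywise product of tensors of ranks $r_1,\dots,r_m$. It is the algebraic form of a discrete restricted Boltzmann machine. Generic identifiability is known when the product $r_1\cdots r_m$ is small. We show that the relevant quantity is $\rho=1+\sum(r_k-1)$. Outside small or unbalanced formats, the decomposition is generically identifiable whenever the $\rho$th secant variety of the Segre variety is non-defective and has codimension at least two. In particular, for $n\times n\times n$ arrays with $n\ge12$ and $m\ge2$, it is generically identifiable if and only if it has fewer parameters than the array has entries. For large formats of order at least four we also prove the expected dimension formula for all ranks, with no assumption on defectivity. The main tool is a unique factorization theorem for Hadamard products of arbitrary subvarieties of a torus.
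\end{abstract}

\maketitle

\section{Introduction}

\subsection*{A motivation from statistics}
A discrete restricted Boltzmann machine (RBM) couples $d$ visible random variables, with $n_1,\dots,n_d$ states, to $m$ hidden ones, with $r_1,\dots,r_m$ states. Summing out the hidden layer leaves a table of probabilities. This table is an entrywise product of $m$ mixtures of independence models, of which the $k$th has $r_k$ components \cite{MM15}. The hidden units can be estimated only if the table determines them. We ask how large the hidden layer can be for this to remain true.

\subsection*{Applied algebraic geometry setup}
Let $\br=(r_1,\dots,r_m)$. Following Oneto and Vannieuwenhoven \cite{OV}, an \emph{$\br$-Hadamard--Hitchcock decomposition} ($\br$-HHD) of $\mathcal T\in\CC^{n_1\times\dots\times n_d}$ is an expression
\[
\mathcal T=\mathcal T_1\circledast\dots\circledast\mathcal T_m,\qquad \mathcal T_k=\mathcal A_{k1}+\dots+\mathcal A_{kr_k},
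\]
where the $\mathcal A_{ki}$ have rank one and $\circledast$ is the entrywise product. One may reorder the summands of a factor, reorder factors of equal length, and multiply the factors by rank-one tensors whose product is the all-ones tensor $\one$. If the decomposition is unique up to these operations, then $\mathcal T$ is \emph{$\br$-identifiable}.

Throughout, $d\ge3$, $2\le n_1\le\dots\le n_d$ and $r_1\ge\dots\ge r_m\ge2$. We put
\[
N=n_1\cdots n_d,\qquad s=1+\sum_{\mu=1}^d(n_\mu-1),\qquad \rho=1+\sum_{k=1}^m(r_k-1).
\]
Let $\sigma_r$ and $\sigma_\br$ be the Zariski closures of the sets of tensors of rank at most $r$ and of tensors with an $\br$-HHD. All dimensions are affine. Modulo the operations above, an $\br$-HHD has $\rho s$ parameters, so generic identifiability requires $\rho s\le N$. We call an integer $r$ \emph{regular} if $\dim\sigma_r=rs$. For balanced formats outside a short list, every $r\le N/s$ is conjectured to be regular \cite{AOP09}.

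The dimension of $\sigma_\br$ has been studied in \cite{CMS10,MM15,FOW17}. Mont\'ufar and Morton determined it when all units are binary \cite{MM17}. Antolini, Mont\'ufar and Oneto bounded it from below by the dimension of a secant variety \cite{AMO25}. The dimension controls only whether there are finitely many decompositions. For uniqueness, \cite{OV} expands the product into $r_1\cdots r_m$ rank-one terms and applies Kruskal's criterion, in the spirit of \cite{AMR09}. For $n\times n\times n$ arrays this covers $r_1\cdots r_m\le(3n-2)/2$, hence about $\log_2n$ factors at most. The parameter count allows about $n^2/3$.

\subsection*{Outline and main contributions}
Our main result replaces the product of the ranks by $\rho$.

\begin{theorem}\label{thm:main}
Let $\bar\rho$ be a regular integer such that
\begin{equation}\label{eq:hyp}
\bar\rho\,s\le N-2\qquad\text{and}\qquad 4n_d\le\bar\rho<N/n_d-s .
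\end{equation}
If $m\ge2$ and $\rho\le\bar\rho$, then a generic $\mathcal T\in\sigma_\br$ is $\br$-identifiable. Moreover, if $\mathcal T$ has an $\br'$-HHD with all $r'_j\ge2$ and $\sum(r_j'-1)\le\sum(r_k-1)$, then $\br'$ is a permutation of $\br$.
\end{theorem}

No separate bound is imposed on $m$ or on the individual ranks. Known non-defectivity results give the following unconditional consequences.

\begin{corollary}\label{cor:main}
Let $m\ge2$.
\begin{enumerate}
\item In the format $n\times n\times n$ with $n\ge12$, a generic $\mathcal T\in\sigma_\br$ is $\br$-identifiable if and only if $\rho(3n-2)<n^3$.
\item In the format $2\times\dots\times2$ with $d\ge6$, it is $\br$-identifiable if $\rho(d+1)\le2^d-2$.
\item In any format with $N\ge s(s+4n_d)$, it is $\br$-identifiable if $\rho\le N/s-s$.
\end{enumerate}
\end{corollary}

For large formats, $\rho$ need not be known to be regular. The hypothesis of the next theorem holds, for each $d\ge4$, for all large formats with comparable sides.

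\begin{theorem}\label{thm:large}
Suppose that $N(s-n_d)\ge2n_ds^3$, and let $m\ge2$.
\begin{enumerate}
\item For all $\br$ we have $\dim\sigma_\br=\min\bigl\{\sum_k\dim\sigma_{r_k}-(m-1)s,\ N\bigr\}$.
\item If $r_1\le N/s-2s$ and $\rho s\le N-2$, then a generic $\mathcal T\in\sigma_\br$ is $\br$-identifiable.
\end{enumerate}
\end{theorem}

Part (1) is the formula expected in \cite{MM15,FOW17,OV}. Positive real parameters are Zariski dense, so all these statements apply to generic RBMs.

Section~\ref{sec:back} collects background. In Section~\ref{sec:torus} we prove that, away from hypersurfaces, any two factorizations of a subvariety of a torus have a common refinement (Theorem~\ref{thm:refine}). Section~\ref{sec:subtori} verifies the hypothesis of this theorem for $\sigma_\br$. In Section~\ref{sec:prime} we show that secant varieties cannot be factored further. Section~\ref{sec:ident} combines these results, and Section~\ref{sec:concl} lists what remains open.

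\subsection*{Notation}
We write $\bbA=\CC^{n_1\times\dots\times n_d}$. From now on, entrywise products are denoted by juxtaposition. A \emph{cell} is a multi-index $i$, with coordinate tensor $\mathbf e_i$. For a set $I$ of cells, $\CC^I$ is the span of the $\mathbf e_i$ with $i\in I$. The \emph{neighbours} of a cell $c$ differ from it in exactly one index. Together with $c$ they form the \emph{cross} $C(c)$. We put $h_k=r_k-1$, $h=\rho-1$ and $\GL=\prod_\mu\GL(n_\mu)$. Varieties are irreducible.

\section{Background}\label{sec:back}

\subsection{Secant varieties}
Let $\Sst$ be the torus of rank-one tensors with nonzero entries. Its Lie algebra $L\subset\bbA$ consists of the arrays $\ell^1_{i_1}+\dots+\ell^d_{i_d}$ and has dimension $s$. The tangent space of $\sigma_1$ is $tL$ at $t\in\Sst$, and it is $\CC^{C(c)}$ at $\mathbf e_c$. For generic $t_1,t_2,\ldots\in\Sst$ we write
\[
E_i=t_1L+\dots+t_iL .
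\]
By Terracini's lemma, $E_r$ is the tangent space of $\sigma_r$ at $t_1+\dots+t_r$. So $r$ is regular if and only if this sum is direct. By the action of $\GL$, the sum then remains direct when one of the points is any prescribed rank-one tensor, or when two of them are $\one$ and $\mathbf e_c$.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \cite[Theorem 1.5]{MaMe24} If $r+1$ is regular, then a generic tensor in $\sigma_r$ is a sum of $r$ rank-one tensors in a unique way.
\item \cite{TBC23} Every $r\le N/s-s$ is regular.
\item \cite{Lic85,CGG11} In the formats $n\times n\times n$ with $n\ge4$, and $2\times\dots\times2$ with $d\ge5$, every $r\le N/s$ is regular.
\end{enumerate}
\end{theorem}

\subsection{Passing to a torus}
Let $G=(\CC^*)^N/\Sst$, with Lie algebra $\fg=\bbA/L$. Let $\Sigma_r$ and $\Sigma_\br$ be the images in $G$ of the parts of $\sigma_r$ and $\sigma_\br$ with nonzero entries. For subvarieties $X,Y$ of a torus, $XY$ denotes the closure of the set of products. Thus $\Sigma_\br=\Sigma_{r_1}\cdots\Sigma_{r_m}$.

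We translate all tangent spaces to the Lie algebra. At a generic $x=t_1+\dots+t_r$ we then have $T_x\Sigma_r=x^{-1}E_r/L$. At a generic point of a product, the tangent space is the sum of the tangent spaces of the factors.

For $T=1$, the next bound is the one in \cite{MM17,AMO25}.

\begin{lemma}\label{lem:linear}
Let $T\subset G$ be a subtorus with Lie algebra $W/L$, and let $m\ge1$. Then
\[
\dim\Sigma_\br T\ge\dim(W+E_h)-s .
\]
In particular, $\dim\Sigma_\br=hs$ if $\rho$ is regular.
\end{lemma}
\begin{proof}
Take $x_k=\one+\varepsilon(t_{k1}+\dots+t_{kh_k})$. The space $T_{x_k}\Sigma_{r_k}$ is spanned by the vectors $\ell/x_k$ and $t_{ka}\ell/x_k$ with $\ell\in L$. These tend to $\ell$ and $t_{ka}\ell$ as $\varepsilon\to0$, and rank is lower semicontinuous.
\end{proof}

The same limit shows that the tangent spaces of $\Sigma_r$ span $\fg$ when $r\ge2$. Hence no nontrivial character of $G$ is constant on $\Sigma_r$.

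\begin{remark}
The dimension formula needs some hypothesis on the format. In the format $2\times2\times n$, the variety $\sigma_2$ consists of the $4\times n$ matrices of rank at most two, and has the expected dimension $2n+4$. It is invariant under the $(n+3)$-dimensional torus of row and column scalings. Hence $\dim\sigma_{(2,2)}\le3n+5$, whereas the formula gives $3n+6$ for $n\ge6$.
\end{remark}

\section{Hadamard products in a torus}\label{sec:torus}

In this section $G$ is any complex algebraic torus. A product $X_1\cdots X_m$ is \emph{direct} if its dimension is $\sum\dim X_k$. A variety of positive dimension is \emph{prime} if it is not a direct product of two such varieties. Let $\Stab(Z)$ be the identity component of the stabilizer of $Z$. For a subtorus $T$, put
\[
e_T(X)=\dim X+\dim T-\dim XT=\dim(T_xX\cap\Lie T)\qquad(x\in X\text{ generic}).
\]

\subsection{Dimension}
The results of this subsection are toric versions of facts about abelian varieties due to Barth, Prasad, Debarre and Weissauer; see \cite{Deb95,DM25,Wei11}. Completeness is replaced by a classical residue argument, as in \cite{Ax71}.

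\begin{lemma}\label{lem:residue}
Let $F\subset G$ be a subvariety and let $\langle F\rangle$ be the subtorus generated by $FF^{-1}$. A covector $\xi\in\fg^*$ that vanishes on the generic tangent spaces of $F$ vanishes on $\Lie\langle F\rangle$.
\end{lemma}
\begin{proof}
Write $\xi=\sum c_i\,d\log\chi_i$, where the $\chi_i$ are characters and the $c_i$ are linearly independent over $\mathbb Q$. This form vanishes on $F$. Its residue along a prime divisor $D$ of a smooth compactification is $\sum c_i\operatorname{ord}_D\chi_i$, so all these orders are zero. Thus each $\chi_i$ is constant on $F$, and is trivial on $\langle F\rangle$.
\end{proof}

\begin{theorem}\label{thm:kneser}
Let $Z=X_1\cdots X_m$, and let $T$ be a subtorus with $\Stab(ZT)=T$. Then
\[
\dim ZT=\dim T+\sum_k\bigl(\dim X_k-e_T(X_k)\bigr).
\]
\end{theorem}
\begin{proof}
After dividing by $T$, we must show that a product with $\Stab(Z)=1$ is direct. Suppose it is not. Then a component of the fibre of $\prod X_k\to Z$ over a generic $z$ projects onto a variety $F\subset X_k$ of positive dimension, for some $k$. At generic points of this component we have $\sum T_{x_k}X_k=T_zZ$. So $T_zZ$ contains the generic tangent spaces of $F$, and by Lemma~\ref{lem:residue} it contains $\Lie\langle F\rangle$.

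There are only countably many subtori. Hence one subtorus $T'\ne1$ satisfies $\Lie T'\subset T_zZ$ for a Zariski dense set of points $z$. Then $\dim ZT'=\dim Z$, so $T'\subset\Stab(Z)$, a contradiction.
\end{proof}

For a smooth point $z\in Z$, let $N_z\subset\fg^*$ be the annihilator of $T_zZ$. For $\xi\in N_z$, the second fundamental form $q_\xi$ on $T_zZ$ is the Hessian of the function $\langle\xi,\log z\rangle$ on $Z$. Let $\Lambda$ be the bundle of pairs $(z,\xi)$ over the smooth locus of $Z$, or over a variety \'etale over it. Let $\gamma(z,\xi)=\xi$. Differentiating the condition $\xi\in N_z$ identifies $\ker d\gamma$ with $\ker q_\xi$.

\begin{lemma}\label{lem:gauss}
If $\gamma$ is not generically finite on a subvariety $R\subset\Lambda$, then $\gamma(R)$ annihilates $\Lie T$ for some subtorus $T\ne1$. In particular, if $\Stab(Z)=1$, then $q_\xi$ is nondegenerate for generic $(z,\xi)$.
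\end{lemma}
\begin{proof}
A component of the fibre of $\gamma|_R$ over a generic $\xi$ gives a variety $F\subset Z$ of positive dimension on which $\xi$ vanishes. So $\xi$ annihilates $\Lie\langle F\rangle$. By countability, one subtorus occurs for a dense set of $\xi\in\gamma(R)$. If $R=\Lambda$, this gives $\Lie T\subset T_zZ$ for all $z$, so $T\subset\Stab(Z)$.
\end{proof}

\subsection{Unique factorization}

\begin{theorem}\label{thm:refine}
Let $Z=X_1\cdots X_m$ be direct, with $\Stab(Z)=1$. Assume:
\begin{itemize}
\item[$(*)$] if $T$ is a subtorus with $\Stab(ZT)=T$ and $\dim ZT=\dim Z+1$, then $e_T(X_k)>0$ for at most one $k$.
\end{itemize}
Let $Z=Y_1\cdots Y_l$ be another direct product. Let $z\in Z$ be generic, and let $z=\prod x_k=\prod y_j$ with $x_k\in X_k$ and $y_j\in Y_j$. Then there are varieties $U_{kj}$ and points $u_{kj}\in U_{kj}$ such that
\[
X_k=\prod_jU_{kj},\qquad Y_j=\prod_kU_{kj},\qquad x_k=\prod_ju_{kj},\qquad y_j=\prod_ku_{kj},
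\]
and these products of varieties are direct.
\end{theorem}
\begin{proof}
Both product maps are \'etale over $z$. So the $x_k$ and $y_j$ are algebraic functions near $z$, and
\[
T_zZ=\bigoplus_kT_{x_k}X_k=\bigoplus_jT_{y_j}Y_j .
\]
Let $P_k$ and $P'_j$ be the corresponding projectors. Since $\log z=\sum\log x_k=\sum\log y_j$, both decompositions are orthogonal for every $q_\xi$. Let $D_k(\xi)$ be the determinant of $q_\xi$ on $T_{x_k}X_k$. By Lemma~\ref{lem:gauss} it is a nonzero polynomial on $N_z$.

\smallskip
\emph{Step 1: the $D_k$ are pairwise coprime.} Suppose that $D_k$ and $D_{k'}$ have a common factor for generic $z$. Form $\Lambda$ over an open subset of $\prod X_k$. It contains a divisor $R$, dominating the base, on which $D_k=D_{k'}=0$. Along $R$ the kernel of $d\gamma$ has dimension at least two, so it meets the tangent space of $R$. Thus $\gamma|_R$ is not generically finite, and $\gamma(R)$ annihilates $\Lie T$ for some $T\ne1$.

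The subspace $N_z\cap(\Lie T)^\perp$ is proper in $N_z$, because $\Stab(Z)=1$. It contains the fibre of $R$, which is a hypersurface. So it is a hyperplane, it equals that fibre, and $\dim ZT=\dim Z+1$.

Replace $T$ by $\Stab(ZT)$, which changes neither $ZT$ nor this hyperplane. A generic point of $R$ then gives a generic conormal vector of $ZT/T$. By Lemma~\ref{lem:gauss}, its second fundamental form is nondegenerate. The form $q_\xi$ is the pullback of that form under the surjection from $T_zZ$ onto the tangent space of $ZT/T$. Hence $\ker q_\xi=T_zZ\cap\Lie T$. This kernel meets both $T_{x_k}X_k$ and $T_{x_{k'}}X_{k'}$ nontrivially, which contradicts $(*)$.

\smallskip
\emph{Step 2: the projectors commute.} Choose generic $\xi_0,\xi_1\in N_z$. The operator $\Theta=q_{\xi_0}^{-1}q_{\xi_1}$ commutes with all $P_k$ and all $P_j'$. Its eigenvalues on $T_{x_k}X_k$ are the roots of $D_k(\xi_1-\lambda\xi_0)$. By Step~1 these sets are disjoint for different $k$. So $P_k$ is a polynomial in $\Theta$, and it commutes with $P'_j$.

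\smallskip
\emph{Step 3: integration.} Use product coordinates on $\prod X_k$. Let $\partial$ and $\partial'$ be coordinate vector fields along $X_k$ and $X_{k'}$, with $k\ne k'$. By Step~2, the vector $\partial\log y_j=P_j'\,\partial\log z$ lies in $T_{x_k}X_k$. This subspace of $\fg$ does not depend on $x_{k'}$, so it also contains $\partial'\partial\log y_j$. By symmetry,
\[
\partial'\partial\log y_j\in T_{x_k}X_k\cap T_{x_{k'}}X_{k'}=0 .
\]
Therefore $y_j=\prod_ku_{kj}(x_k)$ locally. The maps $u_{kj}$ are algebraic, since up to constants they are restrictions of $y_j$.

The functions $x_k^{-1}\prod_ju_{kj}(x_k)$ depend on disjoint variables and have product $1$. So they are constant, and after rescaling the $u_{k1}$ they equal $1$. Let $U_{kj}$ be the Zariski closure of the image of $u_{kj}$. Its dimension is the rank of $P_kP'_j$. Now $X_k\subset\prod_jU_{kj}$ and $\sum_j\dim U_{kj}=\dim X_k$. Hence equality holds and the product is direct. The same argument applies to $Y_j$.
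\end{proof}

\begin{corollary}\label{cor:ufd}
Suppose that $\dim ZT\ge\dim Z+\min\{2,\dim T\}$ for every subtorus $T$. Then the factorization of $Z$ as a direct product of primes is unique up to order and translations.
\end{corollary}
\begin{proof}
Clearly $\Stab(Z)=1$. A subtorus as in $(*)$ has dimension one, so $\sum e_T(X_k)=0$ by Theorem~\ref{thm:kneser}. Now apply Theorem~\ref{thm:refine}.
\end{proof}

\begin{remark}\label{rem:lie}
Hypersurfaces must be excluded. For distinct $a_1,\dots,a_4$, let $C_a\subset(\CC^*)^4/\CC^*$ be the line of points $(a_i-\lambda)_i$. By Lagrange interpolation, the plane $\sum z_i=0$ is a translate of $C_aC_a$ for every $a$. But the isomorphism class of $C_a$ varies with the cross-ratio of $a$. This is a degenerate case of the double translation hypersurfaces of Lie and Wirtinger \cite{Lit83}.
\end{remark}

\section{Secant varieties and subtori}\label{sec:subtori}

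We return to tensors. For a subspace $W\subset\bbA$, put
\[
\Delta_W(i)=\dim\bigl(t_iL\cap(W+E_{i-1})\bigr),\qquad f_W(i)=\Delta_W(1)+\dots+\Delta_W(i).
\]
The function $\Delta_W$ is nondecreasing, and $\dim(W+E_i)=\dim W+is-f_W(i)$. If $T$ is a subtorus with Lie algebra $W/L$, then Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:ef}
e_T(\Sigma_r)\le f_W(r-1).
\end{equation}

\subsection{Sums of tangent spaces}

\begin{lemma}\label{lem:room}
\begin{enumerate}
\item Suppose that $W$ contains the tangent space of $\sigma_1$ at a rank-one tensor, and that $\dim W\le s+w$. If $i+w+1$ is regular, then the sum $W+t_1L+\dots+t_iL$ is direct.
\item Suppose that the sum $B+t_1L+\dots+t_{i+1}L$ is direct. A vector that lies in $B+E_i$ for all generic $t_1,\dots,t_i$ lies in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\dim(W+E_{i+w})\ge(i+w+1)s$. Hence $(w+1)\Delta_W(i)\le f_W(i+w)\le w$, so $\Delta_W(i)=0$.

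(2) Intersect the $i+1$ sums obtained by omitting one of $t_1,\dots,t_{i+1}$.
\end{proof}

The next lemma is the stationarity argument of \AA dlandsvik \cite{Adl88}; see also \cite{TBC23}.

\begin{lemma}\label{lem:plateau}
If $\Delta_W(a)=\Delta_W(a+1)=e$, then there is a subspace $W'$ with $W\subset W'\subset W+E_{a-1}$ for generic $t_1,\dots,t_{a-1}$, and with $\Delta_{W'}(i)=e$ for $1\le i\le a+1$.
\end{lemma}
\begin{proof}
Let $t$ be generic. By the equality of dimensions, $K=tL\cap(W+E_a)$ does not change when any one summand $t_bL$ is omitted. So $K=K(t)$ depends only on $t$. Let $W'$ be spanned by $W$ and the spaces $K(t)$. Then $W'\subset W+E_{a-1}$. It follows that $\Delta_{W'}(1)\ge e$ and $\Delta_{W'}(a+1)=\Delta_W(a+1)=e$.
\end{proof}

Put $\theta=N(1-1/n_d)/(s-1)$. A count related to the following one appears in \cite{LMR22}.

\begin{lemma}\label{lem:box}
If $\Delta_W(1)=e\ge1$, then $N-\dim W\le(s-e)\theta$.
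\end{lemma}
\begin{proof}
Consider the subspaces of dimension $\dim W$ that meet every tangent space of $\sigma_1$ in dimension at least $e$. They form a closed $\GL$-invariant subset of a Grassmannian. By Borel's fixed point theorem, we may assume that $W$ is spanned by the $\mathbf e_i$ with $i\notin A$, where the set of cells $A$ is closed under decreasing indices. We may also assume that $A\ne\emptyset$.

Let $n_1'\times\dots\times n'_d$ be the smallest box containing $A$. Put $N'=\prod n'_\mu$ and $s'=1+\sum(n_\mu'-1)$. The elements of $L$ that vanish on $A$ form a space of dimension $s-s'$, and this space is $W\cap L$. Hence $s'\le s-e$.

Increasing a side $n'_\mu$ by one does not decrease $N'/s'$, because $s'\ge n_\mu'$. Enlarging the box until $s'=s-1$ gives $N'/s'\le\theta$. So $N-\dim W=|A|\le N'\le(s-e)\theta$.
\end{proof}

\subsection{Fibres along subtori}

\begin{proposition}\label{prop:tori}
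Under the hypotheses of Theorem~\ref{thm:main}, the product $Z=\Sigma_{r_1}\cdots\Sigma_{r_m}$ is direct, has $\Stab(Z)=1$, and satisfies $(*)$.
\end{proposition}
\begin{proof}
Directness follows from Lemma~\ref{lem:linear}. For the other two claims we need the following bound:
\begin{equation}\label{eq:expand}
\text{if }\Delta_W(1)=e\ge1,\text{ then }\dim W-s\ge he+2 .
\end{equation}
By Lemma~\ref{lem:box}, it suffices to check that $N-(s-e)\theta\ge s+he+2$. This inequality is linear in $e$. For $e=1$ it reads $N/n_d\ge s+\rho+1$, and for $e=s$ it reads $N\ge\rho s+2$. Both hold by \eqref{eq:hyp}.

Now let $W\supset L$, and write $w=\dim W-s$, $\Delta=\Delta_W$ and $f=f_W$. We claim that
\begin{equation}\label{eq:gap}
\sum_kf(h_k)\le\max\{0,w-2\}.
\end{equation}
This is clear if $\Delta(h_1)=0$. If $\Delta(1)=\Delta(h_1)=e\ge1$, then the sum equals $he$, and \eqref{eq:expand} applies.

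Suppose finally that $\Delta(1)<\Delta(h_1)$ and that $\sum f(h_k)\ge w-1$. Since $\rho$ is regular, we have $f(h)\le w$, with equality only if $W\subset L+E_h$. On the other hand,
\[
f(h)-\sum_kf(h_k)=\sum_{k\ge2}\ \sum_{i=1}^{h_k}\bigl(\Delta(h_1+\dots+h_{k-1}+i)-\Delta(i)\bigr).
\]
The left side is at most $1$. All terms on the right are nonnegative, and those with $i=1$ are positive. Hence $m=2$ and $f(h)=w$. Moreover $\Delta(h_1+1)=\Delta(1)+1=\Delta(h_1)$, and $\Delta(h)=\Delta(h_2)\le\Delta(h_1)$ if $h_2\ge2$.

It follows that $\Delta(h-1)=\Delta(h)=e$ for some $e\ge1$. Lemma~\ref{lem:plateau} gives a subspace $W'$ with $L\subset W'\subset L+E_h$ and $\Delta_{W'}(i)=e$ for $i\le h$. Then $\dim W'-s=f_{W'}(h)=he$, which contradicts \eqref{eq:expand}. This proves \eqref{eq:gap}.

Let $T$ satisfy $\Stab(ZT)=T$, and put $w=\dim T$. By \eqref{eq:ef} and \eqref{eq:gap}, we have $\sum e_T(\Sigma_{r_k})\le\max\{0,w-2\}$. By Theorem~\ref{thm:kneser},
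\[
\dim ZT-\dim Z=w-\sum e_T(\Sigma_{r_k}).
\]
If this difference is $0$ or $1$, then it equals $w$ and all the $e_T(\Sigma_{r_k})$ vanish. This gives $\Stab(Z)=1$ and $(*)$.
\end{proof}

\begin{proposition}\label{prop:large}
Suppose that $N(s-n_d)\ge2n_ds^3$ and $\rho>N/s-s$. If $T$ is a subtorus with $\Sigma_\br T\ne G$, then $e_T(\Sigma_{r_k})=0$ for all $k\ge2$.
\end{proposition}
\begin{proof}
The hypothesis on the format gives $N/s>4s$ and
\[
\frac Ns-\theta=\frac{N(s-n_d)}{n_ds(s-1)}\ge2s .
\]
In particular $h\ge2s$. Let $\Lie T=W/L$. By Lemma~\ref{lem:linear} we have $W+E_h\ne\bbA$. So this space does not contain a generic $tL$, that is, $\Delta_W(h+1)<s$.

Suppose that $\Delta_W(h+2-s)\ge1$. Then the $s$ values $\Delta_W(h+2-s),\dots,\Delta_W(h+1)$ lie between $1$ and $s-1$. Hence $\Delta_W(a)=\Delta_W(a+1)=e$ for some $a\ge h+2-s$ and some $1\le e<s$. For the space $W'$ of Lemma~\ref{lem:plateau}, Lemma~\ref{lem:box} gives
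\[
(a+1)(s-e)\le N-\dim W'\le(s-e)\theta .
\]
So $\rho\le\theta+s-2<N/s-s$, a contradiction.

Thus $\Delta_W(h+2-s)=0$. For $k\ge2$ we have $h_k\le h/2\le h+2-s$, and \eqref{eq:ef} concludes the proof.
\end{proof}

\section{Secant varieties are prime}\label{sec:prime}

Let $\alpha$ and $\beta$ be neighbours of a cell $c$ in different modes, and let $\alpha\beta$ be the cell in which both indices are changed. The \emph{square} $Q=\{c,\alpha,\beta,\alpha\beta\}$ defines a character of $G$,
\[
\chi_Q(x)=\frac{x_\alpha x_\beta}{x_c\,x_{\alpha\beta}} .
\]
A tensor with all $\chi_Q=1$ has rank one, so these characters have trivial common kernel in $G$. We detect them by letting one summand of a tensor dominate on a few cells. Degenerations of this kind were used to compute dimensions in \cite{Dra08,CMS10}.

\subsection{Primality}

\begin{theorem}\label{thm:prime}
Assume that $d\ge4$ or $n_1\ge3$. If $r\ge2$ and $r+n_d+1$ is regular, then $\Sigma_r$ is prime.
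\end{theorem}
\begin{proof}
Let $\Sigma_r=UU'$ be direct. Steps 1--3 show that each $\chi_Q$ is constant on $U$ or on $U'$.

Fix a square $Q$ and one of its two modes $\mu$. By a \emph{line} we mean the $n_\mu$ cells obtained by varying the $\mu$th index of a cell. The square lies on two lines, $\Phi$ and $\Phi_0$. Let $\Phi_0,\Phi_1,\dots,\Phi_p$ be the lines that differ from $\Phi$ in exactly one index. Call all further lines \emph{remote}. Since $d\ge3$, we have $p\ge1$, and remote lines exist. For $b\in\CC^{n_\mu}$, let $b^{(j)}$ be the tensor that equals $b$ on $\Phi_j$ and is zero elsewhere.

\smallskip
\emph{Step 1: a limit of $\Sigma_r$.} Put
\[
B_b=\CC^\Phi+\sum_j\CC\,b^{(j)},\qquad W_b=B_b+\CC^{\Phi_0}.
\]
The space $B_b$ is the tangent space of $\sigma_1$ at the tensor that equals $b$ on $\Phi$ and is zero elsewhere. By Lemma~\ref{lem:room}(1),
\begin{equation}\label{eq:direct}
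W_b+t_1L+\dots+t_rL\quad\text{is direct.}
\end{equation}
For generic $b$ this remains true with $t_1=\one$, because $\Sst$ permutes the spaces $W_b$.

Let $x'=t_1+\dots+t_{r-1}$ and $\tau\in\CC^{p+1}$. Let $\bar x$ be the tensor that equals $b$ on $\Phi$ and equals $x'+\sum\tau_jb^{(j)}$ elsewhere. The family of these tensors is invariant under $\Sst$. Let $X_0\subset G$ be the closure of its image. The linear automorphism
\[
\pi(v)=v-\sum_j\tau_j\,(v|_\Phi)^{(j)}
\]
of $\bbA$ fixes $\CC^{\Phi_0}$ and maps the tangent space of the family at $\bar x$ onto $B_b+E_{r-1}$. Hence $\dim X_0=(r-1)s=\dim\Sigma_r$.

\smallskip
\emph{Step 2: a subtorus.} Let $\omega$ be the indicator tensor of $\Phi$. By \eqref{eq:direct}, the space $\CC\omega+\CC^{\Phi_0}$ embeds in $\fg$. Let $T$ be the subtorus with this Lie algebra. Let $\eta(\bar x)\in\CC^{\Phi_0}$ be the entrywise quotient of $\bar x|_\Phi$ by $\bar x|_{\Phi_0}$. We claim:
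\begin{enumerate}
\item[(i)] $e_T(\Sigma_r)=0$;
\item[(ii)] $T_{\bar x}X_0\cap\Lie T$ is spanned by $\omega$ and $\eta(\bar x)$;
\item[(iii)] $\Stab(X_0T)=T$;
\item[(iv)] $\Lie\Stab(X_0)\subset\CC\omega$.
\end{enumerate}
Claim (i) follows from \eqref{eq:ef} and Lemma~\ref{lem:room}(1), with $w=n_\mu+1$ and $i=r-1$. Claim (ii) holds because $\pi(\omega\bar x)\in B_b$ and because, by \eqref{eq:direct}, $(B_b+E_{r-1})\cap\CC^{\Phi_0}=\CC\,b^{(0)}$. Claim (iv) follows from (ii) and (iii), since the direction of $\eta(\bar x)$ is not constant.

To prove (iii), let $a\in\bbA$ represent an element of $\Lie\Stab(X_0T)$. Then $\pi(a\bar x)\in W_b+E_{r-1}$ for generic parameters. Modulo $\CC^\Phi$,
\[
\pi(a\bar x)\equiv ax'+\sum_j\tau_j\bigl((a|_{\Phi_j}-a|_\Phi)\,b\bigr)^{(j)} .
\]
As $\tau$ is arbitrary, each term lies in $W_b+E_{r-1}$. By Lemma~\ref{lem:room}(2), the coefficient of $\tau_j$ lies in $W_b$. So $a|_{\Phi_j}-a|_\Phi$ is a constant vector for each $j\ge1$.

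Next take $x'=\one+\varepsilon(t_2+\dots+t_{r-1})$ and let $\varepsilon\to0$. This gives $a\in W_b+L+t_2L+\dots+t_{r-1}L$. By Lemma~\ref{lem:room}(2) again, $a\in W_b+L$ for generic $b$. Fix such a $b$, and subtract an element of $L$ so that $a\in W_b$. Then $a|_{\Phi_j}=\lambda_jb$ for $j\ge1$.

For a second generic $\tilde b$, write $a=\ell+\tilde a$ with $\ell\in L$ and $\tilde a\in W_{\tilde b}$. Since $\ell$ vanishes on the remote lines, it is constant on every line, and it is zero if $d\ge4$. If $d=3$, then $n_\mu\ge3$, so $b$, $\tilde b$ and the all-ones vector are independent. In both cases $\lambda_j=0$. Hence $a|_\Phi$ is constant and $a\in\CC\omega+\CC^{\Phi_0}$. This proves (iii).

\smallskip
\emph{Step 3: degenerating the factors.} Let $\Bbbk$ be an algebraic closure of the field generated over $\CC$ by generic $x',b,\tau$. Let $K$ be the field of Puiseux series in $\varepsilon$ over $\Bbbk$. A point $u\in G(K)$ has a valuation $\val(u)\in\fg$ and a leading coefficient $\bar u\in G(\Bbbk)$, and both maps are homomorphisms. We use a standard fact \cite[Chapters 2 and 3]{MS15}. If $u\in U(K)$, then $\bar u$ lies on the initial degeneration of $U$ at $\val(u)$. This degeneration is defined over $\CC$, has pure dimension $\dim U$, is invariant under the one-parameter subgroup in the direction $\val(u)$, and equals $U$ if $\val(u)=0$.

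Let $t$ be the rank-one tensor that equals $b/\varepsilon$ on $\Phi$ and $\tau_jb$ on $\Phi_j$. It is $O(\varepsilon)$ on the remote lines. Then $x=x'+t$ is a generic point of $\Sigma_r$, and its leading coefficient is $\bar x$. Write $x=uu'$ with $u\in U(K)$ and $u'\in U'(K)$. Let $U_0$ and $U_0'$ be the Zariski closures over $\CC$ of $\bar u$ and $\bar u'$.

We have $X_0\subset U_0U_0'$ and $\dim X_0=\dim U+\dim U'$. So $X_0=U_0U_0'$ is direct, and $U_0$ and $U_0'$ are components of the two initial degenerations. In particular, they are invariant in the directions $\val(u)$ and $\val(u')$ respectively. By (iv), both valuations are multiples of $\omega$. Since the product is direct, one of them is zero. Say $\val(u')=0$, so that $U_0'=U'$.

By (iii) and Theorem~\ref{thm:kneser}, we have $e_T(U_0)+e_T(U')=e_T(X_0)$. Also $e_T(U')\le e_T(\Sigma_r)=0$. So (ii) shows that, for generic $u_0\in U_0$ and $v\in U'$,
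\[
T_{u_0}U_0\cap\Lie T=\CC\omega\oplus\CC\,\eta(u_0v).
\]
The left side does not depend on $v$. Hence neither do the ratios of the entries of $\eta(u_0v)$. One of these ratios is $\chi_Q(u_0)\chi_Q(v)$. So $\chi_Q$ is constant on $U'$.

\smallskip
\emph{Step 4: all squares make the same choice.} Label each square by the factor on which its character is constant. A character that is constant on both factors is constant on $\Sigma_r$, and so is trivial. Thus the label is unique, and in any multiplicative relation among the $\chi_Q$, the terms with a given label form a relation by themselves.

In a $2\times2\times2$ sub-box, the characters of two pairs of opposite faces satisfy a relation, while any three of these four characters are independent. So all six faces have the same label. Since $d\ge3$, any two squares are joined by a chain in which consecutive squares are faces of a common sub-box. Hence all the $\chi_Q$ are constant on the same factor, and that factor is a point.
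\end{proof}

\subsection{Products that are again secant varieties}
Theorem~\ref{thm:prime} does not cover ranks close to $N/s$. For these we use that $\sigma_r$ is invariant under $\GL$.

\begin{lemma}\label{lem:translate}
Let $r\ge2$, let $\Sigma_{r'}=\Sigma_rV$, and let $Q=\{c,\alpha,\beta,\alpha\beta\}$ be a square. Suppose that, for generic $x'\in\sigma_{r-1}$ and $v\in V$, the subspace
\[
\Omega=T_{x'}\Sigma_{r-1}+\CC^{C(c)}+T_vV\subset\fg
\]
has dimension $\dim\Sigma_{r'}$ and does not contain $\mathbf e_{\alpha\beta}$. Then $\chi_Q=1$ on $V$.
\end{lemma}
\begin{proof}
Let $t$ be the rank-one tensor with $t_c=\varepsilon^{-2}$, $t_\beta=\varepsilon^{-1}$, and entry $1$ at the other neighbours of $c$. Off the cross, its entries tend to $0$ with $\varepsilon$. Put $x=x'+t$ and $y=xv$. For small $\varepsilon\ne0$ we have $T_y\Sigma_{r'}=T_x\Sigma_r+T_vV$.

Consider $t/x$ and its restrictions to the slices that contain a neighbour of $c$ but not $c$. These are tangent vectors of $\Sigma_r$, and their limits span $\CC^{C(c)}$. Modulo $\CC^{C(c)}$, the tangent vectors that come from $x'$ tend to $T_{x'}\Sigma_{r-1}$. By the hypothesis on the dimension, $T_y\Sigma_{r'}$ therefore tends to $\Omega$.

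Let $\mu$ be the mode in which $\alpha$ differs from $c$. For a cell $i$ in the slice $i_\mu=\alpha_\mu$, let $i^-$ be obtained by resetting its $\mu$th index to $c_\mu$. Adding a multiple of the slice $c_\mu$ to the slice $\alpha_\mu$ preserves all secant varieties. Hence
\[
A(x)=\frac{x_\alpha}{x_c}\sum_{i_\mu=\alpha_\mu}\frac{x_{i^-}}{x_i}\,\mathbf e_i
\]
lies in $T_x\Sigma_r$, and likewise $A(y)$ lies in $T_y\Sigma_{r'}$.

In both vectors the coefficient of $\mathbf e_\alpha$ is $1$. The coefficients of $\mathbf e_{\alpha\beta}$ are $\chi_Q(x)$ and $\chi_Q(x)\chi_Q(v)$, which have exact order $\varepsilon$. All other coefficients are $O(\varepsilon^2)$. So $(A(x)-A(y))/\chi_Q(x)$ tends to $(1-\chi_Q(v))\,\mathbf e_{\alpha\beta}$. This vector lies in $\Omega$, so it is zero.
\end{proof}

\begin{corollary}\label{cor:translate}
Let $r\ge2$ and $g\in G$. If $r+1$ is regular and $\Sigma_rg=\Sigma_{r'}$, then $g=1$ and $r'=r$.
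\end{corollary}
\begin{proof}
Fix a square, and put $W=\CC^{C(c)}+\CC\,\mathbf e_{\alpha\beta}$. By Lemma~\ref{lem:room}(1), the sum $W+t_1L+\dots+t_{r-1}L$ is direct. We may take $t_1=\one$, because $W$ is invariant under $\Sst$. Letting $x'\to\one$ as in Lemma~\ref{lem:linear} verifies the hypothesis of Lemma~\ref{lem:translate} for $V=\{g\}$. So all $\chi_Q(g)=1$, and $g=1$. Finally $r'=r$, since $\dim\Sigma_{r-1}<\dim\Sigma_r<\dim\Sigma_{r+1}$.
\end{proof}

\section{Identifiability of HHDs}\label{sec:ident}

A generic $\mathcal T\in\sigma_\br$ has nonzero entries. Hence so do the factors of any HHD of $\mathcal T$, and these factors define points of $G$. By Theorem~\ref{thm:known}(1), if $r_1+1$ is regular, then it suffices to prove that these points are unique up to order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:hyp} we have $N/n_d>s$. This excludes the formats $2\times n_2\times n_3$, so $d\ge4$ or $n_1\ge3$. Call a rank $r$ \emph{small} if $r+n_d+1\le\bar\rho$. Theorem~\ref{thm:prime} and Corollary~\ref{cor:translate} apply to small ranks. For $k\ge2$ we have $2r_k-1\le\bar\rho$, and $\bar\rho\ge4n_d\ge2n_d+3$. So $r_k$ is small.

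Let $z\in Z=\Sigma_\br$ be generic. Suppose that
\[
z=x_1\cdots x_m=y_1\cdots y_l,\qquad x_k\in\Sigma_{r_k},\quad y_j\in\Sigma_{r'_j},
\]
where $r_1'\ge\dots\ge r_l'\ge2$ and $\sum(r_j'-1)\le h$. There are finitely many possible $\br'$, so $Z\subset\Sigma_{\br'}$. Since $\dim Z=hs$, we get $Z=\Sigma_{\br'}$ and $\sum(r'_j-1)=h$, and both products are direct. By Proposition~\ref{prop:tori}, Theorem~\ref{thm:refine} applies. It gives an array of varieties $U_{kj}$ and points $u_{kj}$.

Fix $k\ge2$. Since $\Sigma_{r_k}$ is prime, exactly one entry $U_{kj}$ in row $k$ has positive dimension. Then $U_{kj}=\Sigma_{r_k}g$ and $u_{kj}=x_kg$ for some $g\in G$. Column $j$ gives a direct product
\[
\Sigma_{r'_j}=\Sigma_{r_k}V,\qquad V=g\prod_{k'\ne k}U_{k'j},
\]
and $y_j\in x_kV$.

\smallskip
\emph{We claim that $r_j'$ is small.} Suppose it is not, so that $r_j'>r_k$. The space $\Omega$ of Lemma~\ref{lem:translate} is contained in
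\[
\Omega^+=T_{x'}\Sigma_{r_k-1}+\CC^{C(c)}+\sum_{k'\ne k}T_{x_{k'}}\Sigma_{r_{k'}},
\]
where the $x_{k'}$ are now generic points of the other factors. As in Lemma~\ref{lem:linear}, $\Omega^+$ degenerates to $(L+\CC^{C(c)}+E_{\rho-2})/L$. This sum is direct, because $\rho$ is regular. Hence the sums $\Omega^+$ and $\Omega$ are direct, and $\dim\Omega=\dim\Sigma_{r'_j}$.

Suppose that $L+\CC^{C(c)}+E_{\rho-2}$ contained every $\mathbf e_{\alpha\beta}$. Then it would contain the second osculating space of $\sigma_1$ at $\mathbf e_c$. By homogeneity and symmetry, $E_\rho$ would contain the second osculating space at each $t_a$. So $E_\rho$ would stay constant as the $t_a$ move, and would equal $\bbA$. This contradicts $\rho s<N$.

Thus some $\mathbf e_{\alpha\beta}$ lies outside $\Omega^+$. Let $\mu,\nu$ be the modes of the corresponding square. The family of spaces $\Omega^+$ is symmetric under permutations of the indices in each mode. So Lemma~\ref{lem:translate} gives $\chi_Q=1$ on $V$ for every square $Q$ in the modes $\mu,\nu$.

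These characters define a homomorphism $\varphi$ from $G$ onto a torus of dimension
\[
(1-1/n_\mu)(1-1/n_\nu)\,N\ge N/4>n_ds .
\]
The images of $\Sigma_{r_k}$ and $\Sigma_{r_j'}$ have the same closure, and the image of $\Sigma_{r_k+1}$ lies between them. So, at a generic $x\in\Sigma_{r_k}$, the tangent space of this closure contains $d\varphi(t/x)$ for every rank-one tensor $t$. These vectors span the Lie algebra of $\varphi(G)$. Hence $(r_k-1)s>n_ds$, and $r_k\ge n_d+2$.

It follows that $r_1\le\rho-r_k+1\le\bar\rho-n_d-1$, so $r_1$ is small too. Then all the $\Sigma_{r_{k'}}$ are prime. Since $\dim V>0$, the variety $V$ contains a translate of one of them. No nontrivial character is constant on such a translate. This contradicts $\chi_Q=1$ on $V$, and proves the claim.

\smallskip
Now $\Sigma_{r_j'}$ is prime, so $V$ is a point. By Corollary~\ref{cor:translate}, $V=\{1\}$ and $r_j'=r_k$. Thus $y_j=x_k$, and $U_{kj}$ is the only entry of positive dimension in its column.

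In this way the rows $2,\dots,m$ are matched with $m-1$ distinct columns. At least one column remains, and the remaining columns have entries of positive dimension only in row $1$. Suppose that two or more remain. Then $l\ge2$, and one of them has index $j\ge2$. Apply the argument above with the two decompositions exchanged. It shows that $U_{1j}$ is the only entry of positive dimension in row $1$, a contradiction.

So exactly one column $j$ remains. Cancelling the other factors gives $y_j=x_1$, and comparing dimensions gives $r_j'=r_1$. Finally, $r_1+1\le\rho$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1) and (2), take $\bar\rho=\lfloor(N-2)/s\rfloor$. It is regular by Theorem~\ref{thm:known}(3), and it satisfies \eqref{eq:hyp} for $n\ge12$ and for $d\ge6$ respectively.

In (1) we have $27n^3\equiv8\pmod{3n-2}$, and $3n-2\ge34$ divides neither $8$ nor $19$. So $\rho s$ never equals $n^3$ or $n^3-1$. Hence either $\rho\le\bar\rho$ or $\rho s>N$. In the second case there are more parameters than entries, and identifiability fails.

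For (3), take $\bar\rho=\lfloor N/s\rfloor-s$, and use Theorem~\ref{thm:known}(2) and $s>n_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $\bar\rho=\lfloor N/s\rfloor-s$. It is regular. Since $N/s>2n_ds$, it satisfies \eqref{eq:hyp}. If $\rho\le\bar\rho$, both parts follow from Lemma~\ref{lem:linear} and Theorem~\ref{thm:main}. So assume that $\rho>N/s-s$, and let $Z=\Sigma_\br$.

(1) We must show that $Z=G$ or that the product is direct. Suppose that $Z\ne G$, and let $T=\Stab(Z)$. Theorem~\ref{thm:kneser} and Proposition~\ref{prop:large} give
\begin{equation}\label{eq:last}
\dim Z=\sum_k\dim\Sigma_{r_k}+\dim T-e_T(\Sigma_{r_1}).
\end{equation}
Since $e_T(\Sigma_{r_1})\le\dim T$, the product is direct.

(2) Here $Z$ has codimension at least two, so Proposition~\ref{prop:large} gives $(*)$. Let $T=\Stab(Z)$, with Lie algebra $W/L$. By \eqref{eq:last} and directness, $e_T(\Sigma_{r_1})=\dim T$. So $T$ stabilizes $\Sigma_{r_1}$, and Lemma~\ref{lem:linear} gives $W\subset L+E_{r_1-1}$. Since $r_1+1$ is regular, Lemma~\ref{lem:room}(2) shows that $T=1$.

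Theorem~\ref{thm:refine} therefore applies to any two $\br$-HHDs of a generic point. We have $r_1+n_d+1\le\bar\rho$, so all the $\Sigma_{r_k}$ are prime. Hence every row and every column of the array $(U_{kj})$ has exactly one entry of positive dimension. The factors of the two decompositions thus agree up to order and translations. By Corollary~\ref{cor:translate}, the translations are trivial.
\end{proof}

\section{Conclusions}\label{sec:concl}

Hadamard products in a torus are rigid. Their dimension is governed by a stabilizer, and away from hypersurfaces their factorizations have common refinements. For discrete RBMs, this turns non-defectivity of one secant variety into identifiability of the whole model, including the number of hidden units and their numbers of states. For $n\times n\times n$ arrays with $n\ge12$, the resulting criterion is necessary and sufficient.

Three questions remain open here. First, we do not decide the cases $\rho s=N-1$ and $\rho s=N$. They concern at most one value of $\rho$ in each format, and Remark~\ref{rem:lie} shows that they need a different idea. Second, \eqref{eq:hyp} excludes small formats and formats with one very long side. Third, the proofs give no efficient algorithm. The method of \cite{OV} passes through a rank decomposition with $r_1\cdots r_m$ terms, which is not unique in most of the range treated here.

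\end{document}
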